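\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\T}{\mathsf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Linear birigidity matroids: a cross-ratio approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tyomkyn proved that every linearly representable abstract birigidity matroid comes from a standard birigidity matrix over the same field, and hence that the generic birigidity matroid is the freest of them. In dual form, this is Mason's conjecture on tensor products of uniform matroids, restricted to linear matroids. We give a short proof. It rests on the observation that the cross-ratio of a stress on $K_{a+1,b+1}$ along a $4$-cycle depends only on the $4$-cycle. Multiplying each vector of a given representation by one such cross-ratio turns its space of linear dependencies into that of a standard birigidity matrix.
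\end{abstract}

\maketitle

\section{Introduction}

The study of matroid products goes back to Lov\'asz~\cite{Lov77}, Mason~\cite{Mas81} and Las Vergnas~\cite{LV81}. A \emph{tensor product} of matroids $M_1$ and $M_2$, with ground sets $E_1$ and $E_2$, is a matroid on $E_1\times E_2$ in which every set $X_1\times X_2$ has rank $r_{M_1}(X_1)r_{M_2}(X_2)$. Two uniform matroids always have one. Represent both by generic vectors in characteristic $0$ and take all pairwise tensor products of these vectors. The result is their \emph{generic tensor product}.

Given two matroids on one ground set, write $M\preceq N$, and call $N$ \emph{freer} than $M$, when all $M$-independent sets are $N$-independent. The statement known as Mason's conjecture is that the generic tensor product of $U_{m-a,m}$ and $U_{n-b,n}$ is freer than all their other tensor products.

The problem can be translated into rigidity theory. Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL} proved that the generic tensor product is dual to the generic birigidity matroid $\BR_{a,b}(m,n)$ of Kalai, Nevo and Novik~\cite{KNN}. By Cruickshank, Jackson, Jord\'an and Tanigawa~\cite{CJJT}, arbitrary tensor products of the two uniform matroids correspond in the same way to abstract $(a,b)$-birigidity matroids. (The definitions are given in Section~\ref{sec:birigidity}.) Tyomkyn has shown that the conjecture is false in general~\cite{TyoB}, but true for linear matroids~\cite[Theorem~1.2]{TyoA}. Our purpose is to give a simpler proof of the latter result.

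\begin{theorem}[Tyomkyn]\label{thm:main}
Let $m>a\geq1$ and $n>b\geq1$ be integers.
\begin{enumerate}
\item[(i)] If an abstract $(a,b)$-birigidity matroid on $[m]\times[n]$ is representable over a field $\F$, then it is the column matroid of a standard birigidity matrix with entries in $\F$.
\item[(ii)] The matroid $\BR_{a,b}(m,n)$ is a representable abstract $(a,b)$-birigidity matroid. It is freer than every abstract $(a,b)$-birigidity matroid on $[m]\times[n]$ that is representable over some field.
\end{enumerate}
\end{theorem}

\begin{corollary}[Tyomkyn]\label{cor:tensor}
Every representable tensor product $N$ of $U_{m-a,m}$ and $U_{n-b,n}$ satisfies $N\preceq T$, where $T$ is their generic tensor product.
\end{corollary}

We know of two earlier routes to part~(i), which contains the difficulty. The original proof~\cite{TyoA} expresses a representation in a star basis and brings it to a normal form by six successive families of row and column scalings. It then verifies, coordinate by coordinate, that the normal form comes from a standard matrix.

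The second route is due to Huang, Liang, Wang and Wang~\cite[Theorem~1.3]{HLWW}, who prove a more general result: every representation of a connected simple tensor product is projectively equivalent to a Kronecker product. For $m-a,n-b\geq2$, this gives~(i) by passing to the dual and back. Their proof puts a product basis in identity form and aligns the fibres over a basis of one factor, using two diagonal matrices for each fibre. A second comparison of circuits, in the other factor, and a further scaling finish the argument. Fu, Ma and Wang~\cite[Proposition~2.1]{FMW} follow a similar plan for regular factors. Independent work of Garamv\"olgyi and Vermant is announced in~\cite{TyoA}; we have not seen it.

Our proof uses neither duality nor a normal form, and it rescales only once, by an explicit formula. Each copy of $K_{a+1,b+1}$ supports a linear dependency $\omega$, or \emph{stress}, which we view as an $m\times n$ matrix. If the copy contains the edges $11$ and $ij$, consider the cross-ratio
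\[
\rho_{ij}=\frac{\omega_{11}\,\omega_{ij}}{\omega_{i1}\,\omega_{1j}}.
\]
Changing the right vertices of the copy only rescales columns $1$ and $j$ of $\omega$, and changing the left vertices only rescales rows $1$ and $i$. So $\rho_{ij}$ does not depend on the copy. Once the vector representing each edge $ij$ is multiplied by $\rho_{ij}$, all these stresses become matrices of rank one, and the theorem follows.

The new ingredient is this use of the cross-ratio. The two lemmas that prepare for it are versions for stresses of~\cite[Lemmas~2.6 and~2.7]{TyoA}, and a relative of the second appears in~\cite[equation~(4.2)]{HLWW}. The description of the kernel of the standard matrix as a tensor product is taken from~\cite{BDGGL}. We prove all of these facts below, so that Theorem~\ref{thm:main} relies only on elementary linear algebra. The separate results of~\cite{TyoA} on two-dimensional rigidity and hyperconnectivity are not treated here.

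\subsection*{Statement on AI use}
The proof and the text of this note were produced by an AI model.

\section{Birigidity}\label{sec:birigidity}

Fix integers $m>a\geq1$ and $n>b\geq1$. We regard $[m]\times[n]$ as the edge set of $K_{m,n}$ and abbreviate $(i,j)$ to $ij$. We write $I+k$ for $I\cup\{k\}$ and $I-k$ for $I\setminus\{k\}$.

\subsection{Abstract birigidity matroids and stresses}

A \emph{block} is a set $A\times D\subseteq[m]\times[n]$ with $|A|=a+1$ and $|D|=b+1$.

\begin{definition}
A matroid on $[m]\times[n]$ is an \emph{abstract $(a,b)$-birigidity matroid} if it has rank $mn-(m-a)(n-b)$ and all blocks are circuits.
\end{definition}

\begin{definition}
Let $u_1,\dots,u_m\in\F^a$ and $v_1,\dots,v_n\in\F^b$. The \emph{standard birigidity matrix} $\mathcal R_{a,b}(u,v)$ has $b$ rows for each left vertex, $a$ rows for each right vertex, and one column for each edge. Column $ij$ contains $v_j$ in the rows of the left vertex $i$, contains $u_i$ in the rows of the right vertex $j$, and is zero elsewhere. When the coordinates of the $u_i$ and $v_j$ are independent indeterminates over $\mathbb Q$, its column matroid is the \emph{generic birigidity matroid} $\BR_{a,b}(m,n)$.
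\end{definition}

A \emph{stress} of a family of vectors $(h_{ij})_{ij\in[m]\times[n]}$ over $\F$ is a matrix $\omega\in\F^{m\times n}$ with $\sum_{ij}\omega_{ij}h_{ij}=0$. The space of stresses determines the matroid of the family, since a set of edges is dependent exactly when it contains the support of a non-zero stress.

For subspaces $\cU\subseteq\F^m$ and $\cV\subseteq\F^n$, let $\cU\otimes\cV$ be the span of the matrices $xy^\T$ with $x\in\cU$ and $y\in\cV$. Extending bases of $\cU$ and $\cV$ to bases of $\F^m$ and $\F^n$ shows that $\cU\otimes\cV$ has dimension $\dim\cU\cdot\dim\cV$, and that it consists of all matrices whose columns lie in $\cU$ and whose rows lie in $\cV$.

By definition, $\omega$ is a stress of the columns of $\mathcal R_{a,b}(u,v)$ if and only if $\sum_i\omega_{ij}u_i=0$ for every $j$ and $\sum_j\omega_{ij}v_j=0$ for every $i$. Hence
\begin{equation}\label{eq:kernel}
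\ker\mathcal R_{a,b}(u,v)=\ker u\otimes\ker v,
\end{equation}
where $u$ is the $a\times m$ matrix with columns $u_i$, and $v$ is the $b\times n$ matrix with columns $v_j$.

\subsection{Block stresses and their cross-ratios}

Let $(h_{ij})$ represent an abstract $(a,b)$-birigidity matroid over $\F$. Its stress space has dimension $(m-a)(n-b)$. Each block $A\times D$ is a circuit, so it is the support of a stress $\omega^{A,D}$, which is unique up to a non-zero factor.

\begin{lemma}\label{lem:basis}
Let $I\subseteq[m]$ and $J\subseteq[n]$, with $|I|=a$ and $|J|=b$. Then the stresses $\omega^{I+k,J+\ell}$, for $k\notin I$ and $\ell\notin J$, form a basis of the stress space.
\end{lemma}

\begin{proof}
There are $(m-a)(n-b)$ of them. They are independent, because $\omega^{I+k,J+\ell}$ is the only one with a non-zero entry at $k\ell$.
\end{proof}

\begin{lemma}\label{lem:proportional}
If $j\in D\cap D'$, then the $j$th columns of $\omega^{A,D}$ and $\omega^{A,D'}$ are proportional. Likewise, if $i\in A\cap A'$, then the $i$th rows of $\omega^{A,D}$ and $\omega^{A',D}$ are proportional.
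\end{lemma}

\begin{proof}
By symmetry it is enough to treat columns. Pick $i\in A$, and expand $\omega^{A,D'}$ in the basis of Lemma~\ref{lem:basis} with $I=A-i$ and $J=D-j$. For $k\notin A$ its entry at $k\ell$ is zero, so the coefficient of $\omega^{I+k,J+\ell}$ is zero. Thus $\omega^{A,D'}$ is a linear combination of the stresses $\omega^{A,J+\ell}$ with $\ell\notin J$. Among these, only $\omega^{A,J+j}=\omega^{A,D}$ has a non-zero $j$th column.
\end{proof}

\begin{proposition}\label{prop:rescale}
There are scalars $\rho_{ij}\in\F^\times$ such that the stress space of $(\rho_{ij}h_{ij})$ is $\cU\otimes\cV$, for some subspaces $\cU\subseteq\F^m$ and $\cV\subseteq\F^n$ of dimensions $m-a$ and $n-b$.
\end{proposition}

\begin{proof}
We consider only blocks containing the edge $11$, and normalize their stresses by $\omega^{A,D}_{11}=1$. By Lemma~\ref{lem:proportional}, the first column of $\omega^{A,D}$ is then a vector $x^A$ that depends only on $A$, and its first row is a vector $y^D$ that depends only on $D$. Their supports are $A$ and $D$.

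Given an edge $ij$, choose a block $A\times D$ containing $11$ and $ij$; one exists since $a,b\geq1$. Writing $\omega=\omega^{A,D}$, put
\[
\rho_{ij}
=\frac{\omega_{ij}}{x^A_i\,y^D_j}
=\frac{1}{x^A_i}\cdot\frac{\omega_{ij}}{\omega_{1j}}
=\frac{1}{y^D_j}\cdot\frac{\omega_{ij}}{\omega_{i1}}\in\F^\times.
\]
The quotient $\omega_{ij}/\omega_{1j}$ is taken within column $j$, so by Lemma~\ref{lem:proportional} the value $\rho_{ij}$ is unchanged when we change $D$. The quotient $\omega_{ij}/\omega_{i1}$ is taken within row $i$, so $\rho_{ij}$ is also unchanged when we change $A$. It therefore depends only on $ij$. Consequently, for every block $A\times D$ containing $11$,
\[
\omega^{A,D}_{ij}=\rho_{ij}\,x^A_i\,y^D_j
\qquad(i\in[m],\ j\in[n]),
\]
both sides being zero outside the block.

The family $(\rho_{ij}h_{ij})$ represents the same matroid, and the last identity says that its stress on $A\times D$ is $x^A(y^D)^\T$. Apply Lemma~\ref{lem:basis} to this family, with $I=[a]$ and $J=[b]$. It shows that the stress space is $\cU\otimes\cV$, where
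\[
\cU=\operatorname{span}\{x^{[a]+k}:a<k\leq m\},
\qquad
\cV=\operatorname{span}\{y^{[b]+\ell}:b<\ell\leq n\}.
\]
The supports of these vectors show that $\dim\cU=m-a$ and $\dim\cV=n-b$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $M$ be an abstract $(a,b)$-birigidity matroid represented over $\F$, and take $\cU$ and $\cV$ from Proposition~\ref{prop:rescale}. Choose an $a\times m$ matrix $u$ with kernel $\cU$ and a $b\times n$ matrix $v$ with kernel $\cV$, both over $\F$. By~\eqref{eq:kernel}, the columns of $\mathcal R_{a,b}(u,v)$ have the same stresses as a representation of $M$. Hence they represent $M$.

(ii) With $M$, $u$ and $v$ as above, let $S$ be independent in $M$. Then some $|S|\times|S|$ minor of $\mathcal R_{a,b}(u,v)$ with column set $S$ is non-zero. This minor is the value at $(u,v)$ of the corresponding minor of the generic matrix, which is a polynomial with integer coefficients. That polynomial is therefore non-zero, whatever the characteristic of $\F$. So $S$ is independent in $\BR_{a,b}(m,n)$, and $M\preceq\BR_{a,b}(m,n)$.

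It remains to check that $\BR_{a,b}(m,n)$, which is representable by definition, is an abstract $(a,b)$-birigidity matroid. For generic $u$ and $v$, all maximal minors of $u$ and of $v$ are non-zero. The space~\eqref{eq:kernel} thus has dimension $(m-a)(n-b)$, which gives the required rank. Given a block $A\times D$, the vectors of $\ker u$ supported within $A$ are the multiples of one vector $x$, whose support is all of $A$. Similarly, $\ker v$ gives a vector $y$ with support $D$. By~\eqref{eq:kernel}, the stresses supported within $A\times D$ are exactly the multiples of $xy^\T$. Hence the block is a circuit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
We use the two dualities mentioned in the introduction: $N^*$ is an abstract $(a,b)$-birigidity matroid~\cite{CJJT}, and $T^*=\BR_{a,b}(m,n)$~\cite{BDGGL}. The dual of a representable matroid is representable, so Theorem~\ref{thm:main} gives $N^*\preceq T^*$. As the ranks are equal, every basis of $N^*$ is a basis of $T^*$. Taking complements yields $N\preceq T$.
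\end{proof}

\end{document}
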